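# Quenched barriers and the finite-size onset of entrainment in the Kuramoto model

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $N$ globally coupled oscillators with independent Gaussian frequencies, self-consistent theory places the entrainment transition in a coupling window of width $N^{-2/5}$. We prove that, for a population released from random phases, the onset window has width $N^{-1/3}$, up to logarithms. Above this window the order parameter grows to its mean-field value by a logistic law with a random delay. Well inside it, local deficits of oscillator density trap the order parameter at a much smaller amplitude, for a time that exceeds the relaxation time by a power of $N$. The size exponent of the onset is therefore $3$ rather than $5/2$. The results hold for the exact noiseless dynamics. They concern long finite times, not the limit $t\to\infty$ at fixed $N$.

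## 1. Introduction

A finite population of oscillators has no sharp entrainment threshold. The width of the transition region has been studied most closely in the Kuramoto model [1,2],

$$
\frac{d\phi_j}{dt}=\omega_j-K\Delta\sin(\phi_j-\theta),\qquad \Delta e^{i\theta}=\frac1N\sum_{j=1}^Ne^{i\phi_j}. \tag{1}
$$

We draw the $\omega_j$ independently from the standard Gaussian density $g$. The initial phases are independent, uniform, and independent of the frequencies. For $N=\infty$, entrainment sets in at $K_c=\sqrt{8/\pi}$, and $\Delta^2\simeq\pi k$ for small $k=(K-K_c)/K_c>0$.

Hong, Chaté, Park and Tang [3] and Tang [4] treated a finite sample by holding $\Delta$ constant and keeping only the entrained oscillators. This gives

$$
\Delta=\Psi(K\Delta),\qquad \Psi(r)=\frac1N\sum_j\sqrt{(1-\omega_j^2/r^2)_+}. \tag{2}
$$

The deviation $\delta\Psi(r)$ of $\Psi(r)$ from its mean is of order $(r/N)^{1/2}$. Balancing it against $kr$ and $r^3$ yields $\Delta=N^{-1/5}f(kN^{2/5})$, that is, the size exponent $\nu'=5/2$. Simulations support this value [5,7]. Choi, Ha and Kahng [6] extended the scaling form to the time evolution, including evolution from random phases:

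$$
\Delta(t)=N^{-1/5}\mathcal F\big(tN^{-2/5},\,kN^{2/5}\big). \tag{3}
$$

Equation (2) can have many roots. Park and Park [8] found this for regularly spaced frequencies. For a uniform frequency density, Song et al. [9] described passage through the metastable wells of an ad hoc potential built from (2). These works leave open whether a large Gaussian population can reach the largest root from incoherence. We show that this is governed by a different exponent.

Write $\ell=\ln N$. Let $\sigma=\sqrt{\pi/2}\,k+O(k^2)$ be the linear growth rate, defined by $\frac K2\int_0^\infty e^{-\sigma t-t^2/2}dt=1$.

**Theorem.** *There is an absolute constant $p$ such that the following hold as $N\to\infty$, with $k$ and $T$ allowed to depend on $N$.*

*(a) Let $N^{-1/3}\ell^{p}\le k\le\ell^{-p}$. There are random variables $E_N$, converging in law to the exponential distribution of mean one, such that*

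$$
\sup_{0\le t\le \ell^2/k}\left|\frac{\Delta(t)^2}{\pi k}-\frac1{1+2Nk^2e^{-2\sigma t}/E_N}\right|\to0\quad\text{in probability.}
$$

*(b) Let $N^{1/3}\le T\le\ell^{-2p}\min\big(N^{7/15},\,N^{-1/3}k^{-2}\big)$. With probability tending to one,*

$$
\max_{0\le t\le T}\Delta(t)\le \ell^{p}\,TN^{-2/3}\le \ell^{-p}\min\Big(N^{-1/5},\frac1{Nk^2}\Big).
$$

Allow the population a time $\ell^2/k$. In the range of (a) it entrains. For $N^{-2/5}\le k\le N^{-1/3}\ell^{-3p}$, part (b) shows that it stays at $o(\sqrt k)$, although (2) predicts entrainment whenever $k\gg N^{-2/5}$. **The size exponent of the onset is thus $3$.**

For $k=O(N^{-2/5})$ and $t=O(N^{2/5})$, part (b) gives $\Delta\le N^{-4/15+o(1)}$. Hence $N^{1/5}\Delta\to0$ in probability, and (3) cannot hold with a nonzero limit for random initial phases.

Section 2 develops the fluctuation estimates and proves (a). Section 3 proves (b). We borrow several ideas:

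- the Möbius form of the oscillator flow [10] and its continuation to complex frequencies [11];
- the Volterra equation for the order parameter [12];
- discrepancy bounds for monotone sets [13];
- the conjugacy of Lyapunov exponent and rotation number, and the related trace formula [14].

The versions we need are derived below. The random delay in (a) is of the kind familiar from the decay of unstable states [15].

## 2. Fluctuations in the globally coupled model

We write $A\lesssim B$ for $A\le C\ell^CB$ with an absolute constant $C$. We write $\tilde O(B)$ for a quantity whose modulus is $\lesssim B$. For large $N$ these constants do not depend on $p$, which is chosen last. A bar denotes complex conjugation.

### 2.1 Barriers due to quenched frequency fluctuations

We begin with a heuristic picture, which is not used in the proofs. A slowly varying amplitude $r=K\Delta$ should feel a drift of order $kr+\delta\Psi(r)$. The second term dominates for $r\ll1/(Nk^2)$, and its sign is renewed whenever $r$ changes by a large factor. The amplitude is slow on the oscillator time scale $1/r$ when $r\gg N^{-1/3}$. There is therefore room for many barriers precisely when $k\ll N^{-1/3}$.

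**Lemma 1.** *If $Nr_0\to\infty$ and $r_0\ell\to0$, then with probability tending to one some $r\in[r_0,r_0\ell^{1/2}]$ satisfies $\delta\Psi(r)\le-(r/N)^{1/2}$.*

*Proof.* Fix $n$ and set $r_m=r_0\ell^{m/2n}$ for $1\le m\le n$. The variables $(N/r_m)^{1/2}\delta\Psi(r_m)$ have variances tending to $4g(0)/3$. Their covariances for $m<m'$ are $O((r_m/r_{m'})^{1/2})\to0$. By the Lindeberg theorem they converge to independent Gaussians. The probability that all exceed $-1$ thus tends to the $n$th power of a number less than one, and $n$ is arbitrary. ∎

### 2.2 Sampling errors in an arbitrary field

Let $h=K\Delta e^{i\theta}$ be the field realized by the sample. For every frequency $\omega$ and initial phase $\phi_0\in[0,2\pi]$, introduce a test oscillator $z=e^{i\phi}$ obeying

$$
\dot\phi=\omega-\operatorname{Im}(\bar hz),\qquad\text{equivalently}\qquad \dot z=i\omega z+q,\quad q=\tfrac12(h-\bar hz^2). \tag{4}
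$$

The sampling error of a function $f(\omega,\phi_0)$ is

$$
\delta[f]=\frac1N\sum_jf(\omega_j,\phi_j(0))-\iint f\,g(\omega)\,d\omega\,\frac{d\phi_0}{2\pi}.
$$

For functions of $\omega$ alone we also write $\delta[f]=\int f\,dX$. Since $h$ depends on the sample, we need bounds that hold for all fields at once. These come from the monotonicity of $\phi(t)$ in $\omega$ and $\phi_0$.

**Lemma 2.** *Let $1\le T\le N^{1/2}$ and $\varepsilon=(T/N)^{1/2}$. With probability tending to one, the following hold.*

*(i) Every interval $I$ satisfies $|X(I)|\lesssim(|I|/N)^{1/2}+1/N$ and $-X(I)\lesssim(|I|/N)^{1/2}$.*

*(ii) Let $1/T\le r\le1$. Let $\Theta(\omega,\phi_0)$ be continuous and nondecreasing in both variables, with $\Theta(\omega,2\pi)=\Theta(\omega,0)+2\pi$. Suppose $|\Theta(\omega,0)-\omega t_0-\mathrm{const}|\le2rT$ for some $t_0\in[0,T]$. Then, for all Lipschitz $2\pi$-periodic $f$ and all smooth $\psi(\omega)$,*

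$$
|\delta[\psi f(\Theta)]|\lesssim\varepsilon\,(\sup|f|+\operatorname{Var}f)\,\|\psi\|,\qquad \|\psi\|=\int\frac{|\psi|+r|\psi'|}{(1+|\omega|)^4}\,d\omega, \tag{5}
$$

*where $\operatorname{Var}f$ is the total variation over a period.*

*Proof.* For (i), apply Bernstein's inequality and a union bound to the intervals between the $N$-quantiles of $g$, and bracket a general interval by two of these. The one-sided bound follows because $X(I)\ge-|I|$.

For (ii), cut the frequency axis into cells of width $1/T$. Call a subset of $\text{cell}\times[0,2\pi]$ a lower set if it is closed under decreasing either coordinate. Map this rectangle to the unit square by its distribution functions.

For a lower set $A$, let $A_m$ be the union of the squares of side $2^{-m}$ contained in $A$. There are at most $4^{2^m}$ such staircases, and $A_{m+1}\setminus A_m$ has area at most $2^{1-m}$. Bernstein's inequality and a union bound give

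$$
|\delta[1_{A_{m+1}\setminus A_m}]|\lesssim(NT)^{-1/2}+2^m/N,
$$

simultaneously for all staircases, all cells in $|\omega|\le\ell$, and all $2^m\le 2(N/T)^{1/2}$. Stop at $2^m\approx(N/T)^{1/2}$. The remainder of $A$ lies in a chain of boundary squares of total mass $O((NT)^{-1/2})$, to which the same bound applies. With probability tending to one, no sample point has $|\omega|>\ell$. Hence, in every cell,

$$
|\delta[1_A]|\lesssim(\varepsilon/T)(1+|\omega|)^{-4}.
$$

Suppose $\Theta$ ranges over an interval of length $2\pi n$ in a cell. Then $f(\Theta)$ is there a superposition of indicators of the lower sets $\{\Theta\le\mathrm{const}\}$, with total weight at most $(n+2)(\sup|f|+\operatorname{Var}f)$. Over a frequency interval of length $r$, the number of cells and the sum of the $n$'s are both $O(rT)$. So every subinterval $I$ of such an interval satisfies

$$
|\delta[1_If(\Theta)]|\lesssim\varepsilon r\,(\sup|f|+\operatorname{Var}f)(1+|\omega|)^{-4}.
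$$

Write $\psi$ on each interval of length $r$ as a constant plus $\int\psi'$, and sum. This gives (5). ∎

From now on we work on the event of Lemma 2, and all times lie in $[0,T]$. By (i), a function $f(\omega)$ vanishing outside an interval of length $l\ge1/N$ satisfies

$$
|\delta[f]|\lesssim\operatorname{Var}(f)\,(l/N)^{1/2}. \tag{6}
$$

Bound (5) applies to $\Theta=\phi(t)$ whenever $|h|\le2r$ up to time $t$. Taking $r=1$ shows that the noise $\Xi=\delta[z]$ always obeys $|\Xi|\lesssim\varepsilon$. Integration in time gives more.

**Lemma 3.** *Suppose $|h|\le2r$ on $[0,t_1]$ and $1/T\le r\le Y\le1$. Let $|\psi|+r|\psi'|\le C(1+|\omega|)/(1+|\omega|/Y)$ and $n\in\{1,2,3\}$. For every interval $I\subset[0,t_1]$ with $|I|\le1/r$ and every real $\Omega$,*

$$
|\delta[\psi z^n]|\lesssim\varepsilon Y,\qquad
\Big|\int_Ie^{-i\Omega t}\delta[\psi z^n]\,dt\Big|\lesssim\frac{\varepsilon}{1+|\Omega|/Y},\qquad
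\int_I|\delta[\psi z^n]|^2dt\lesssim\varepsilon^2Y .
$$

*Proof.* The first bound is (5). Put $\mathcal R=[r+i(n\omega-\Omega)]^{-1}$. By (4),

$$
e^{-i\Omega t}z^n=\mathcal R\Big\{\frac d{dt}\big(e^{-i\Omega t}z^n\big)+e^{-i\Omega t}\Big[rz^n-\frac n2\big(hz^{n-1}-\bar hz^{n+1}\big)\Big]\Big\}.
$$

By (5), the Fourier integral is therefore $\tilde O(\varepsilon\|\psi\mathcal R\|)$. Since $r|\mathcal R'|\le3|\mathcal R|$, we have $\|\psi\mathcal R\|\lesssim1$. For $|\Omega|>Y$, splitting the integral at $|n\omega-\Omega|=|\Omega|/2$ improves this to $Y/|\Omega|$. The last bound follows from Plancherel's theorem. ∎

### 2.3 The amplitude equation

The flow (4) acts on $z$ by Möbius automorphisms of the unit disc. Let $a(t;\zeta)$ solve the equation for $z$ with frequency $\zeta$, $\operatorname{Im}\zeta\ge0$, and $a(0)=0$. Since

$$
\frac{d|a|}{dt}\le-|a|\operatorname{Im}\zeta+\frac{|h|}2(1-|a|^2), \tag{7}
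$$

the solution stays in the disc and is holomorphic in $\zeta$. By the mean value property, $a(t;\omega)$ is the average of $z(t)$ over $\phi_0$. Thus $h/K=\int ga\,d\omega+\Xi$.

Shift the contour to $\operatorname{Im}\zeta=1$ and insert $a=\frac12\int_0^te^{i\zeta(t-s)}(h-\bar ha^2)\,ds$. With $G(t)=e^{-t^2/2}$ and $*$ denoting convolution on $[0,t]$, we obtain

$$
h=\frac K2G*h+K(\Xi+\mathcal N),\qquad
\mathcal N=-\frac12\int_{\operatorname{Im}\zeta=1}d\zeta\,g(\zeta)\int_0^te^{i\zeta(t-s)}\bar ha^2\,ds. \tag{8}
$$

Let $m(t)=\max_{s\le t}|h(s)|$. On the shifted contour $|a|\le m$, so $|\mathcal N|\le Cm^3$.

The Laplace transform $\hat G$ is entire, and $\hat G(\lambda)=1/\lambda+O(|\lambda|^{-2})$ for $\operatorname{Re}\lambda\ge-1$. Also $\hat G(0)=2/K_c$, $\hat G'(0)=-1$, and $|\hat G(\lambda)|<\hat G(0)$ elsewhere in $\operatorname{Re}\lambda\ge0$. For some $\gamma\in(0,1)$ and all small $|k|$, the function $1-K\hat G/2$ therefore has only the simple zero $\sigma$ in $\operatorname{Re}\lambda\ge-\gamma$.

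Separate this pole and invert the rest along $\operatorname{Re}\lambda=-\gamma$. The result is

$$
\dot u=\sigma u+c_1(\Xi+\mathcal N),\quad u(0)=0,\qquad h-u=K(\Xi+\mathcal N)+KQ*(\Xi+\mathcal N), \tag{9}
$$

where $c_1=-2/\hat G'(\sigma)=2+O(k)$ and $|Q(t)|\le Ce^{-\gamma t}$. In particular,

$$
|h-u|\le\tilde O(\varepsilon)+Cm^3 . \tag{10}
$$

By continuity, $m(t)\le\frac32\max_{s\le t}|u(s)|+\tilde O(\varepsilon)$ as long as $u$ remains small.

### 2.4 Growth above the window: proof of (a)

Take $T=\ell^2/k$, so that $\varepsilon=\ell(Nk)^{-1/2}$ and $\varepsilon T\le\ell^{3-3p/2}$. Set $A=\ell^{p/2}$ and $t_1=\sigma^{-1}\ln A$.

*Linear stage.* Write $z(s)=e^{i\phi_0+i\omega s}+\int_0^se^{i\omega(s-s')}q(s')\,ds'$. Then

$$
\int_0^te^{-\sigma s}\Xi\,ds=\xi-e^{-\sigma t}\delta\Big[\frac{e^{i\phi_0+i\omega t}}{\sigma-i\omega}\Big]+\int_0^t\delta[\psi_{s'}q(s')]\,ds',
$$

where

$$
\xi=\frac1N\sum_j\frac{e^{i\phi_j(0)}}{\sigma-i\omega_j},\qquad \psi_{s'}=\frac{e^{-\sigma s'}-e^{-\sigma t+i\omega(t-s')}}{\sigma-i\omega}.
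$$

While $m\le1/T$ we may use (5) with $r=1/T$. The weights that occur have norm $\lesssim1$. Hence $|\xi|\lesssim\varepsilon$ and

$$
u(t)=c_1e^{\sigma t}\big[\xi+\tilde O(\varepsilon mT+m^3T)\big]+\tilde O(\varepsilon).
$$

By continuity, $m\lesssim A\varepsilon$ on $[0,t_1]$, which is far below $1/T$.

The variable $\xi$ is a sum of independent isotropic terms of size at most $1/(N\sigma)$. Its variance is $(1+o(1))\pi g(0)/(N\sigma)=(1+o(1))/(Nk)$. The Lindeberg theorem shows that $E_N=Nk|\xi|^2$ is asymptotically exponential with mean one. In particular $|\xi|\ge\varepsilon/\ell^2$ with probability tending to one, and then

$$
\max_{t\le t_1}|u|^2=(1+o(1))|u(t_1)|^2=(4+o(1))\,A^2E_N/(Nk). \tag{11}
$$

*Nonlinear stage.* Put $c_3=-\pi g''(0)/16=1/(8K_c)$. Let $U$ solve $\dot U=\sigma U-c_1c_3U^3$ with $U(t_1)=|u(t_1)|$. It increases to a limit with $U_\infty^2=(8+o(1))k$. We show that $|u|/U\to1$ uniformly on $[t_1,T]$, arguing by continuity under the hypothesis $\frac12\le|u|/U\le2$.

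Consider a time interval of length $1/\sigma$, on which $U$ changes by a bounded factor. There $m=O(U)$ and $\varepsilon\le\ell^2U/A$. Lemma 3, with $\Omega=0$ and $r=\max(m,1/T)$, bounds the integral of $\Xi$ over any subinterval by $\tilde O(\varepsilon+\varepsilon U/k)$.

Equations (9) and (10) give $|h(t)-h(t')|\lesssim(\varepsilon+kU)(1+t-t')$ for all $t'\le t$. The kernels in (8) decay exponentially, so on the shifted contour $a=ih/(2\zeta)+\tilde O(\varepsilon+kU)$. Using $\int g(\zeta)\zeta^{-3}d\zeta=-i\pi g''(0)/2$, we find

$$
\mathcal N=-c_3|u|^2u+\tilde O\big(U^2(\varepsilon+kU)\big).
$$

On our interval, $u$ therefore satisfies the integrated form of $\dot u=\sigma u-c_1c_3|u|^2u$ up to an error

$$
U\,\tilde O(\ell^2/A+\varepsilon/k+k)\le\ell^{-4}U .
$$

By Gronwall's inequality this changes $\ln|u|$ by $O(\ell^{-4})$. The unperturbed flow does not increase differences of $\ln|u|$, and there are $O(\ell^2)$ intervals. Hence $|u|/U\to1$.

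Finally,

$$
U^2=\frac{U_\infty^2}{1+\big(U_\infty^2/U(t_1)^2-1\big)e^{-2\sigma(t-t_1)}}.
$$

Substituting (11) and using $8/K_c^2=\pi$ gives (a) for $t\ge t_1$. For $t\le t_1$, both terms in (a) are $o(1)$. ∎

## 3. Trapping inside the window

We now prove (b). The instantaneous noise is much larger than the quenched drift that forms a barrier. We must show that its time average nevertheless reduces to that drift, at least as an upper bound.

### 3.1 Scales

Choose $r$ by Lemma 1 with $r_0=\ell^{p-1}TN^{-2/3}$. Define

$$
D=(r/N)^{1/2},\qquad R=(Nr^3)^{1/6},\qquad W=Rr,\qquad \eta=\big(TN^{-2/3}/r\big)^{1/2}.
$$

Then $\delta\Psi(r)\le-D$ and $\ell^{-p/2}\le\eta\le\ell^{-(p-1)/2}$. For large $p$, each positive power of $\eta$ occurring below outweighs the hidden logarithms. The hypotheses of (b) give $|k|r+r^3=o(D)$ and

$$
\varepsilon=\eta r/R,\qquad D=r^2/R^3\le\varepsilon r,\qquad R\ge1/\eta,\qquad R^2W\le1,\qquad r\ge1/T. \tag{12}
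$$

It suffices to show that $|u|<r$ on $[0,T]$, since then $\Delta\le2r/K\le\ell^pTN^{-2/3}$.

Suppose instead that $|u|$ first reaches $r$ at a time $t_+\le T$. Put $w=\eta^{1/4}$. Let $t_-$ be the last earlier time at which $|u|=(1-w)r$, and let $\tau=t_+-t_-$. On $[0,t_+]$ we have $|h|\le2r$, and (9), (10) and Lemma 3 give

$$
|h-u|\lesssim\varepsilon,\qquad |u(t)-u(t')|\lesssim\varepsilon(1+r|t-t'|). \tag{13}
$$

Taking $t,t'=t_\pm$ shows that

$$
w\lesssim\varepsilon\tau,\qquad\text{and hence}\qquad r\tau\ge1. \tag{14}
$$

Time integrals without limits are over $[t_-,t_+]$, and "rms" denotes the root mean square over this interval.

### 3.2 Elimination of the fast oscillators

Define

$$
F(\omega)=\frac1{1+\omega^2/W^2},\qquad \Lambda(\omega,\phi_0)=\int\operatorname{Re}(\bar hz)\,dt .
$$

Our first goal is the inequality

$$
\tfrac12wr^2\le c_1\,\delta[F\Lambda]+o(\tau rD)+\tilde O(\varepsilon r). \tag{15}
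$$

Extend $u$ by constants outside $[0,t_+]$. Let $v$ be its convolution over the whole line with $\frac W2e^{-W|t|}$, so that $u=v-\ddot v/W^2$. From (13), $|u-v|\lesssim\varepsilon$ and $|\dot v|\lesssim\varepsilon W$. We also need

$$
\operatorname{rms}\dot v\lesssim\varepsilon(Wr)^{1/2},\qquad \operatorname{rms}(u-v)\lesssim\varepsilon(r/W)^{1/2},\qquad \operatorname{rms}(h-u)\lesssim\varepsilon r^{1/2}. \tag{16}
$$

To prove the first two bounds, note that $\dot v$ and $u-v$ are convolutions of $\dot u$ with kernels proportional to $e^{-W|t|}$ in modulus. Their squared $L^2$ norms are $O(W)$ and $O(1/W)$. On an interval of length $1/r$, we may restrict $\dot u$ to the $\ell^2/r$-neighbourhood of that interval, with an error smaller than any power of $N$. By Lemma 3, the restriction has Fourier transform $\tilde O(\varepsilon)$. Plancherel's theorem then gives both bounds. The third follows from (9) and Lemma 3 with $Y=1$.

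Lemma 3 with $Y=W$ also gives

$$
\operatorname{rms}\delta[\psi z^n]\lesssim\varepsilon(Wr)^{1/2},\qquad \psi\in\{F,\ \omega F/W\},\quad 0\le n\le3. \tag{17}
$$

For $n=0$ we use instead Lemma 2(i), which gives $|\delta[\psi]|\lesssim(W/N)^{1/2}\le\varepsilon(Wr)^{1/2}$.

Equation (4) and $u=v-\ddot v/W^2$ imply the exact identity

$$
\bar vz=F\bar uz+\frac F{W^2}\Big\{\frac d{dt}\big[(\dot{\bar v}-i\omega\bar v)z\big]-\dot{\bar v}q+i\omega\bar vq\Big\}. \tag{18}
$$

Apply $\delta[\cdot]$, take real parts and integrate. We estimate the terms by Lemma 3, (16), (17) and the Cauchy–Schwarz inequality.

1. The total derivative contributes $\tilde O(\varepsilon r)$.
2. Replacing $F\bar uz$ by $F\bar hz$ costs $\tilde O(\tau\varepsilon^2rW^{1/2})$.
3. The term in $\dot{\bar v}q$ is $\tilde O(\tau\varepsilon^2r/R)$. Replacing $h$ by $v$ in the last term of (18) costs the same amount.

After that replacement, the part of the last term containing $i\omega|v|^2$ is purely imaginary. By (4), the rest is

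$$
-\frac{i\omega F}{2W^2}\bar v^2z^2=-\frac F{4W^2}\bar v^2\Big[\frac{d(z^2)}{dt}-hz+\bar hz^3\Big].
$$

Integrating the derivative by parts produces terms bounded as in items 1 and 3.

On an interval of length $1/r$, the coefficients $\bar v^2h$ and $\bar v^2\bar h$ differ by $\tilde O(\varepsilon r^2)$ from constants of size $O(r^3)$. Use the Fourier bound of Lemma 3 at $\Omega=0$ for the constants, and its $L^2$ bound for the differences. The last two terms then contribute $\tilde O(\tau\varepsilon r^2R^{-2}+\tau\varepsilon^2rR^{-3/2})$.

By (12), we have $\varepsilon^2r/R=\eta^2rD$, $\varepsilon r^2/R^2=\eta rD$ and $W^{1/2}\le1/R$. Therefore

$$
\int\operatorname{Re}(\bar v\,\Xi)\,dt=\delta[F\Lambda]+\tilde O(\varepsilon r+\eta\tau rD). \tag{19}
$$

On the other hand,

$$
\operatorname{Re}(\bar v\dot u)=\frac d{dt}\Big[\frac{|v|^2}2-\frac{\operatorname{Re}(\bar v\ddot v)}{W^2}+\frac{|\dot v|^2}{2W^2}\Big],
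$$

and the bracket equals $|u|^2/2+\tilde O(\varepsilon r)$. Its increase from $t_-$ to $t_+$ is at least $wr^2/2-\tilde O(\varepsilon r)$. Insert (9) for $\dot u$. The terms $\sigma u$ and $\mathcal N$ contribute $o(\tau rD)$, and (19) gives (15).

### 3.3 Fluctuations due to the phases

By (4), $\partial\phi(t_+)/\partial\phi(t_-)=e^{-\Lambda}$. Let $b(\omega)$ be the point that the Möbius map from $t_-$ to $t_+$ sends to $0$. The formula for the derivative of a disc automorphism gives

$$
\Lambda=L(\omega)+2\ln|1-\bar bz(t_-)|,\qquad L=-\ln(1-|b|^2)\ge0. \tag{20}
$$

We show that the second term satisfies

$$
\delta\big[F\ln|1-\bar bz(t_-)|\big]\lesssim\varepsilon W . \tag{21}
$$

For $|x|<1$ define

$$
H(x)=\ln\frac2{2-\varepsilon}+\ln|1-(1-\varepsilon)x|-\ln|1-x|.
$$

This function is harmonic and nonnegative, and it is $O(\varepsilon)$ for $|x|\le\frac12$. We may drop $-H$ from the sum over the sample. In the continuum integral, the average of $H(\bar bz(t_-))$ over $\phi_0$ is $H(\bar b\,a(t_-;\omega))$. The left side of (21) is therefore at most

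$$
\delta\big[F\ln|z(t_-)-(1-\varepsilon)b|\big]+\delta[F]\ln\frac2{2-\varepsilon}+g(0)\int F\,H\big(\bar b\,a(t_-;\omega)\big)\,d\omega . \tag{22}
$$

The middle term is $\tilde O(\varepsilon W)$.

The point $b$ is obtained by running (4) backwards from $0$, so it extends holomorphically to the lower half-plane with $|b|<1$. Hence $a(t_-;\zeta)\overline{b(\bar\zeta)}$ is holomorphic in the upper half-plane. By (7), its modulus is bounded away from $1$ and is at most $2r/W\le\frac12$ at $\zeta=iW$. Since $F$ is $\pi W$ times the Poisson kernel at $iW$, the last term in (22) is $O(\varepsilon W)$.

For the first term, let $\phi^{\vartheta}(t;\omega)$ be the solution of (4) with final value $\phi^\vartheta(t_+)=\vartheta$. By the mean value property, $\ln|z(t_-)-(1-\varepsilon)b|$ is the average over $\vartheta\in[0,2\pi]$ of

$$
\ln|e^{i\Theta}-(1-\varepsilon)|,\qquad \Theta=\phi(t_-;\omega,\phi_0)-\phi^\vartheta(t_-;\omega).
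$$

The backward solution decreases with $\omega$, so $\Theta$ meets the conditions of Lemma 2(ii) with $t_0=t_+$. The periodic function here has supremum and variation $O(\ln(1/\varepsilon))$, and $\|F\|=O(W)$. This proves (21).

### 3.4 Fluctuations due to the frequencies

It remains to show that

$$
\delta[FL]\le\tau r\,\delta\Psi(r)+o(\tau rD). \tag{23}
$$

In this subsection $a(t;\zeta)$ starts from $0$ at time $t_-$. The function

$$
\mathcal L(\zeta)=\int\bar h\,a(t;\zeta)\,dt
$$

is bounded and holomorphic in the upper half-plane. For real $\omega$ we have $-\frac d{dt}\ln(1-|a|^2)=\operatorname{Re}(\bar ha)$ and $|a(t_+)|=|b|$, so $\operatorname{Re}\mathcal L(\omega)=L(\omega)$. With $P_y$ the Poisson kernel and $*$ now denoting convolution in $\omega$, write

$$
L^y=P_y*L=\operatorname{Re}\mathcal L(\cdot+iy).
$$

As $y\to\infty$, $2y\,a(t;iy)\to h(t)$ boundedly. Monotone convergence in $\pi yL^y(0)$ then gives the trace formula

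$$
\int L\,d\omega=\frac\pi2\int|h|^2dt . \tag{24}
$$

**Smoothing.** Let $\psi\ge0$ be unimodal with $\psi\le C(1+|\omega|/V)^{-2}$, where $V\ge r$. We claim that, for $0<y\le V$,

$$
\int\psi\,(L-L^y)\,dX\lesssim\tau V(y/N)^{1/2}. \tag{25}
$$

Let $\alpha(\omega)$ be the average of $\phi(t_+)-\phi(t_-)$ over a uniform phase at $t_-$. It is nondecreasing, $|\alpha-\omega\tau|\le2r\tau$, and $\operatorname{Im}\mathcal L(\omega)=\omega\tau-\alpha(\omega)$. The Cauchy–Riemann equations give $\partial_yL^y=P_y*\alpha'-\tau$. Hence

$$
L-L^y=y\tau-J_y*\alpha',\qquad J_y(x)=\frac1{2\pi}\ln\Big(1+\frac{y^2}{x^2}\Big).
$$

By Lemma 2(i), the constant $y\tau$ contributes $\tilde O(y\tau(V/N)^{1/2})$, which is within the bound.

The kernel $J_y$ is a superposition of the indicators of $[-l,l]$ with positive weight $y^2dl/[\pi l(l^2+y^2)]$. Since $\psi$ is unimodal, Lemma 2(i) gives $-\int_I\psi\,dX\lesssim(|I|/N)^{1/2}\sup_I\psi$. Splitting the integral over $l$ at $(V+|\omega'|)/2$, we get

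$$
-\int J_y(\omega-\omega')\psi(\omega)\,dX(\omega)\lesssim(y/N)^{1/2}(1+|\omega'|/V)^{-3/2}.
$$

The positive measure $\alpha'\,d\omega'$ has mass at most $5\tau V$ on each interval of length $V$. Integrating against it proves (25).

**Adiabatic approximation.** For a constant field $u$, the flow with frequency $\zeta$ has a fixed point $a_*$ in the disc, given by

$$
\bar ua_*=\lambda_{|u|}(\zeta),\qquad \lambda_x(\zeta)=i\zeta+\sqrt{x^2-\zeta^2}.
$$

The branch is the one that vanishes at infinity. On the real axis, $\operatorname{Re}\lambda_x=S_x(\omega)=\sqrt{(x^2-\omega^2)_+}$. We claim that, for $y=\operatorname{Im}\zeta\in[1/N,r]$,

$$
\Big|\mathcal L(\zeta)-\int\lambda_{|u(t)|}(\zeta)\,dt\Big|\lesssim\frac ry+\varepsilon\tau\Big(\frac ry\Big)^3 . \tag{26}
$$

By (7), $1-|a|\ge y/(3r)$, and the same holds for $a_*$. In the hyperbolic metric $|da|/(1-|a|^2)$, the real-frequency flow is an isometry, and the damping term $-ya$ contracts distances at rate at least $y$.

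Fix $t_0$, and let $d(t)$ be the hyperbolic distance from $a(t)$ to the fixed point for the field $u(t_0)$. Then $d(t_-)\lesssim1$ and

$$
\dot d\le-yd+(3r/y)\,|h(t)-u(t_0)| .
$$

By (13), $d(t_0)\lesssim e^{-y(t_0-t_-)}+(\varepsilon/r)(r/y)^3$. Hyperbolic distance dominates Euclidean distance, so multiplying by $2r$ and integrating over $t_0$ gives (26).

**Mass of $L$ away from the entrained band.** Put $V_0=r\ell$ and

$$
\chi(\zeta)=\frac1{r\sqrt\pi}\int_{-V_0}^{V_0}e^{-(\zeta-x)^2/r^2}dx .
$$

On the real axis $0\le\chi\le1$. Moreover $1-\chi\le N^{-10}$ for $|\omega|\le r$, and $\chi\le\frac12$ for $|\omega|\ge V_0$. On the line $\operatorname{Im}\zeta=r$ we have $\int|\chi|=O(V_0)$.

Shifting the contour to that line and using (26) gives

$$
\int\chi L\,d\omega=\frac\pi2\int|u|^2dt+\tilde O\big(r(1+\varepsilon\tau)\big).
$$

Subtract this from (24), and use (13) and (14). Since $L\ge0$,

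$$
\int_{|\omega|\ge V_0}L\,d\omega\lesssim r\varepsilon\tau/w . \tag{27}
$$

We now split the measure $F\,dX$ into $dX_{\rm far}$, on $|\omega|>2V_0$, and $dX_{\rm near}$, on $|\omega|\le2V_0$.

**The far part.** Apply (25) on each half-line with $V=W$ and $y=\eta r/R^2=\eta N^{-1/3}$. Replacing $L$ by $L^y$ costs at most $\tilde O(\eta^{1/2}\tau rD)$. Next,

$$
\int L^y\,dX_{\rm far}=\int L\,(P_y*X_{\rm far})\,d\omega .
$$

Write $P_y$ as a superposition of interval indicators and use Lemma 2(i). This gives $|P_y*X_{\rm far}|\lesssim(Ny)^{-1/2}$ everywhere. For $|\omega|\le V_0$ only intervals longer than $V_0$ contribute, and the bound improves to $yr^{-3/2}N^{-1/2}$. With (27) and (24) we obtain

$$
\int L\,dX_{\rm far}\lesssim\big(\eta^{1/2}+\eta^{1/2}/w+\eta/R^2\big)\,\tau rD=o(\tau rD). \tag{28}
$$

**The near part.** Put $\kappa=w^{1/5}$, and apply (25) with $V=V_0$ and $y=\kappa r$. Replacing $L$ by $L^y$ costs at most $\tilde O(\kappa^{1/2}\tau rD)$.

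On $[t_-,t_+]$ we have $(1-w)r\le|u|\le r$. Also $|\partial_x\lambda_x(\zeta)|\le r/\operatorname{Im}\zeta$ for $x\le r$. Together with (26), (14) and $\varepsilon/r\le w^2$, this gives

$$
|\mathcal L(\zeta)-\tau\lambda_r(\zeta)|\lesssim\kappa^{-3}wr\tau\qquad\text{for}\quad y/2\le\operatorname{Im}\zeta\le3y/2 .
$$

By Cauchy's estimate, $L^y-\tau P_y*S_r$ has supremum and variation $\tilde O(\kappa^{-4}wr\tau)$ on $|\omega|\le2V_0$. By (6), its integral against $X_{\rm near}$ is $\tilde O(\kappa\tau rD)$.

Finally, $P_y*S_r$ is an average of translates $S_r(\cdot-x)$. For $|x|\le r$, the function $FS_r(\cdot-x)-S_r$ has variation $O((r|x|)^{1/2}+r/R^2)$, because $S_r'$ has only inverse square-root singularities. For $|x|>r$, apply (6) to the two terms separately, which gives $\tilde O(rD)$. Averaging over $x$ with weight $P_y$ yields

$$
\int P_y*S_r\,dX_{\rm near}=\int S_r\,dX+\tilde O(\kappa^{1/2}rD).
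$$

Since $\int S_r\,dX=r\,\delta\Psi(r)$, these estimates and (28) prove (23).

### 3.5 The barrier is not crossed

Insert (20), (21) and (23) into (15). Using $\delta\Psi(r)\le-D$ and $\varepsilon W=\eta r^2$, we find

$$
\tfrac12wr^2+(c_1-o(1))\,\tau rD\lesssim\eta r^2 .
$$

Since $w=\eta^{1/4}$, this is impossible for large $p$ and $N$. Hence $|u|<r$ throughout $[0,T]$, which proves (b). ∎

## 4. Conclusions and outlook

Fluctuations of the oscillator density set two different scales in the globally coupled model. Their value at the final amplitude decides whether (2) has an entrained root, and gives the window $N^{-2/5}$ of [3,4]. Their values at all smaller amplitudes decide whether an incoherent population reaches that root, and give the wider window $N^{-1/3}$.

For example, at $k=N^{-3/8}$ the mean-field amplitude is of order $N^{-3/16}$ and the growth time is of order $N^{3/8}$. Yet, up to logarithms, the order parameter stays below $N^{-1/4}$ until time $N^{5/12}$.

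The theorem does not determine the steady state at fixed $N$. Rare fluctuations may eventually carry the system over the barriers, so there is no conflict with the steady-state data of [5]. The two windows differ only by a factor $N^{1/15}$, which is about two at $N=10^5$. This may explain why (3) fits the simulations of [6].

We do not claim that the logarithmic factors or the trapping time $N^{7/15}$ are optimal. The true lifetime of the trapped state, and the probability of escape at fixed $kN^{1/3}$, remain to be found.
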